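\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\tr}{\operatorname{trace}}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{The Stability of Low-Rank Matrix Reconstruction:\\
a Short Proof by Sampling Singular Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the stability theorem of Tang and Nehorai for
low-rank matrix reconstruction. The theorem says that the $\ell_*$-constrained
minimal singular value ($\ell_*$-CMSV) controls the error of nuclear norm
minimization, and that it concentrates around one for isotropic and subgaussian
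operators. The concentration is derived here from a scalar exponential moment,
a variance computation, and the ratio of the volumes of two balls. No chaining,
Gaussian comparison, covering argument, or restricted isometry theorem is used,
and all constants are explicit. The error bounds are obtained with the rank
parameter halved. The same argument also treats correlated subgaussian
operators.
\end{abstract}

\section{Introduction}
Low rank is among the most useful structures in signal processing, because it
allows a matrix to be recovered from far fewer measurements than it has entries
\cite{RFP,CP}. In the basic model, a matrix $X\in\R^{n_1\times n_2}$ of rank
$r$, with $n_1\le n_2$, is observed through
\begin{equation}\label{model}
\bs y=\A(X)+\bs w,
\end{equation}
where $\A:\R^{n_1\times n_2}\to\R^m$ is linear and $\bs w$ is noise. Tang and
Nehorai \cite{TN} measure the quality of $\A$ by its $\ell_*$-constrained
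minimal singular value ($\ell_*$-CMSV) $\rho_\tau(\A)$. Their main result has a
deterministic part, which bounds the errors of three convex programs in terms
of $\rho_\tau(\A)$ \cite[Theorem 1]{TN}, and a probabilistic part, which shows
that $|\rho_\tau^2(\A)-1|\le\epsilon$ with high probability for isotropic and
subgaussian operators once $m\ge c\,\tau n_2/\epsilon^2$ \cite[Theorem 3]{TN}.
The difficulty lies in the second part, which needs an estimate that is uniform
over an infinite set of matrices, many of them of full rank.

In this paper we prove both parts from first principles. To obtain uniformity,
we sample about $\tau$ pairs of singular vectors of a given matrix and add to
each vector a random point of the unit ball. The perturbed vectors yield an
unbiased estimate of the matrix with bounded variance. Their law is at most
$2^{8\tau n_2}$ times a fixed law, whichever matrix we started from. The
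supremum over matrices is therefore bounded by a single integral, and Fubini's
theorem finishes the proof.

Several other routes to the probabilistic part are known. The proof in \cite{TN}
combines Slepian's lemma with a theorem of Mendelson \emph{et al.} \cite{MPT1}.
That theorem, like the later matrix deviation inequality \cite{LMPV}, rests on
generic chaining and the majorizing measure theorem. The small ball method
\cite{KKRT,Fuchs} needs weaker assumptions, but its usual form bounds
$\rho_\tau$ below by a constant rather than by $1-\epsilon$. The simplest route
to the full statement that we know of starts from the restricted isometry
theorem of Cand\`es and Plan \cite{CP} and extends it by a convex hull argument
(see \cite{MPT2} for vectors and \cite{KKRT} for matrices). After a scalar
concentration inequality, that route takes five steps: a volume bound for nets,
a net of low-rank matrices built from nets for their three factors, a union
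bound followed by an absorption of the approximation error, a bound on cross
terms, and a decomposition of the sorted spectrum into blocks.

Both of our ingredients have a history. The sampling is Maurey's empirical
method \cite{Pisier}, which Oliveira \cite{Oli} uses to transfer lower bounds on
quadratic forms from sparse vectors to general ones. Replacing a net by a random
perturbation is the idea of the PAC-Bayesian method \cite{AC,Oli}. The closest
argument is due to Zhivotovskiy \cite[Section 2.1]{Zhi}, who bounds a sample
covariance matrix by perturbing both arguments of a bilinear form uniformly in
balls. Applied to the matrix itself, this perturbation would require $m$ of
order $n_1n_2$. What we add is to perturb the factors of two independent Maurey
samples, and to normalize the bilinear form so that only the variance of the
samples matters.

The resulting proof has three advantages. First, the five steps above are
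replaced by a variance computation and a volume ratio, and the restricted
isometry theorem becomes a consequence. Second, it is self-contained, including
the scalar estimate. Finally, changing the perturbation to a Gaussian one
handles correlated subgaussian operators, an extension proposed in \cite{TN}.

The rest of the paper is arranged as follows. Section \ref{sec:model} fixes
notation and recalls the algorithms. Section \ref{sec:error} states the error
bounds. Section \ref{sec:random} contains the main argument and its extension to
correlated operators, and Section \ref{sec:concl} concludes.

\section{Notation, Measurement Model, and Reconstruction Algorithms}
\label{sec:model}
\subsection{Notation}
Vectors are bold, and $\|\cdot\|_2$ is the Euclidean norm. For matrices,
$\langle Y,Z\rangle=\tr(Y^TZ)$, and $\|\cdot\|_\F$, $\|\cdot\|_*$, $\|\cdot\|$
are the Frobenius, nuclear, and operator norms. The last two are dual:
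$\|H\|_*=\max_{\|W\|\le1}\langle W,H\rangle$. The Euclidean unit ball of $\R^n$
is $B^n$.

\subsection{The Measurement Model}
In \eqref{model} we write $\A(X)=(\langle A^i,X\rangle)_{i=1}^m$, denote the
adjoint by $\A^*$, and assume $r\ge1$. An estimate $\hat X$ of $X$ has error
matrix $H=\hat X-X$.

\subsection{Reconstruction Algorithms}
The matrix Basis Pursuit (mBP), Dantzig selector (mDS), and LASSO (mLASSO)
\cite{RFP,CP} take $\hat X$ to be a solution of, respectively,
\begin{align*}
&\min_Z\ \|Z\|_*\quad\text{s.t.}\quad\|\bs y-\A(Z)\|_2\le\eta,\\
&\min_Z\ \|Z\|_*\quad\text{s.t.}\quad\|\A^*(\bs y-\A(Z))\|\le\mu,\\
&\min_Z\ \tfrac12\|\bs y-\A(Z)\|_2^2+\mu\|Z\|_*\qquad(\mu>0).
\end{align*}
The noise assumptions are those of \cite{TN}: $\|\bs w\|_2\le\eta$ for the mBP,
$\|\A^*(\bs w)\|\le\mu$ for the mDS, and $\|\A^*(\bs w)\|\le\kappa\mu$ with
$\kappa\in(0,1)$ for the mLASSO.

\section{Recovery Error Bounds}\label{sec:error}
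This section gives the deterministic part of the result.

\subsection{Error Characteristics}
\begin{defi}[\cite{TN}]
A matrix $Z\ne0$ has $\ell_*$-rank $\tau(Z)=\|Z\|_*^2/\|Z\|_\F^2$.
\end{defi}

The next proposition is proved in Appendix \ref{app:char}.

\begin{pro}\label{pro:char}
Under the noise assumptions, the errors of the mBP and the mDS satisfy
\begin{equation}\label{cone}
\|H\|_*\le2\sqrt r\,\|H\|_\F,
\end{equation}
and the error of the mLASSO satisfies
\begin{equation}\label{conelasso}
\|\A(H)\|_2^2+(1-\kappa)\mu\|H\|_*\le2\sqrt r\,\mu\|H\|_\F.
\end{equation}
Thus a non-zero error has $\tau(H)\le4r$ in the first two cases and
$\tau(H)\le4r/(1-\kappa)^2$ in the third.
\end{pro}

The proof uses a dual certificate, in the spirit of \cite[Lemma 2.2]{Fuchs}, and
treats the mLASSO by first-order optimality as in \cite{KLT}. The constant in
\eqref{cone} can also be deduced from the singular value inequality used in
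\cite{OMFH}.

\subsection{$\ell_*$-CMSV and Error Bounds}
\begin{defi}[\cite{TN}]
For $\tau\ge1$, the $\ell_*$-CMSV of $\A$ is
\[
\rho_\tau(\A)=\min_{Z\in\mathcal H_\tau}\|\A(Z)\|_2,\qquad
\mathcal H_\tau=\{Z:\|Z\|_\F=1,\ \|Z\|_*\le\sqrt\tau\}.
\]
\end{defi}

The error bounds follow at once; see Appendix \ref{app:error}. A bound with zero
denominator is read as $+\infty$.

\begin{thm}\label{thm:error}
Under the noise assumptions, the error $\|\hat X-X\|_\F$ of the mBP, the mDS,
and the mLASSO is at most, respectively,
\[
\frac{2\eta}{\rho_{4r}(\A)},\qquad
\frac{4\sqrt r\,\mu}{\rho_{4r}^2(\A)},\qquad
\frac{2\sqrt r\,\mu}{\rho_{4r/(1-\kappa)^2}^2(\A)}.
\]
\end{thm}

The bounds of \cite[Theorem 1]{TN} are these expressions with $2r$ in place of
$r$ and an extra factor $(1+\kappa)/(1-\kappa)$ in the last one. They follow
from Theorem \ref{thm:error} because $\rho_\tau$ is non-increasing in $\tau$.

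\section{Probabilistic Analysis}\label{sec:random}
We now show that the $\ell_*$-CMSV of a random operator concentrates, first in
the isotropic case and then in the presence of correlations.

\subsection{Isotropic and subgaussian operators}
\begin{defi}\label{def:sub}
The operator $\sqrt m\A$ is isotropic and subgaussian with constant $L$ if
$A^1,\dots,A^m$ are independent and, for all $i$ and all $Y$ with $\|Y\|_\F=1$,
\[
\E\langle\sqrt mA^i,Y\rangle^2=1,\qquad
\E\exp\big(\langle\sqrt mA^i,Y\rangle^2/L^2\big)\le2.
\]
\end{defi}

The second condition says that the $\psi_2$ norm is at most $L$. By Jensen's
inequality, $L\ge1$. We measure the distance of $\A$ from an isometry by a
bilinear form $D$, its normalization $d$, and its largest value on
$\mathcal H_\tau$:
\[
D(Y,Z)=\langle\A(Y),\A(Z)\rangle-\langle Y,Z\rangle,\qquad
d(Y,Z)=\frac{D(Y,Z)}{\|Y\|_\F\|Z\|_\F},\qquad
\Delta_\tau=\max_{X\in\mathcal H_\tau}|D(X,X)|,
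\]
with $d=0$ if $Y$ or $Z$ vanishes. Clearly $|\rho_\tau^2(\A)-1|\le\Delta_\tau$.
The uniform estimate uses the law of $\A$ only through the standard computation
behind Bernstein's inequality.

\begin{lm}\label{lm:scalar}
Under Definition \ref{def:sub}, for fixed $Y,Z$ and $|\lambda|\le L^{-2}$,
\[
\E\exp(\lambda m\,d(Y,Z))\le\exp(m\lambda^2L^4).
\]
\end{lm}
\begin{IEEEproof}
We may take $\|Y\|_\F=\|Z\|_\F=1$. Put
$\xi_i=m\langle A^i,Y\rangle\langle A^i,Z\rangle$. Isotropy gives
$\E\xi_i=\langle Y,Z\rangle$, so $m\,d(Y,Z)=\sum_i(\xi_i-\E\xi_i)$. Since
$e^{|st|}\le(e^{s^2}+e^{t^2})/2$, we have $\E e^{|\xi_i|/L^2}\le2$. Hence
\[
\E e^{\lambda\xi_i}
\le1+\lambda\E\xi_i+\lambda^2L^4\sum_{p\ge2}\frac{\E|\xi_i|^p}{L^{2p}\,p!}
\le1+\lambda\E\xi_i+\lambda^2L^4
\le e^{\lambda\E\xi_i+\lambda^2L^4},
\]
and independence gives the claim.
\end{IEEEproof}

The following is \cite[Theorem 3]{TN} with explicit constants. Remark
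\ref{rem:large} explains the minimum in the exponent.

\begin{thm}\label{thm:main}
Let $\sqrt m\A$ be isotropic and subgaussian with constant $L$, and let
$\tau\ge1$ and $\epsilon>0$. If
\begin{equation}\label{m}
m\ge1400L^4\,\frac{\tau n_2}{\epsilon^2},
\end{equation}
then $\E|\rho_\tau^2(\A)-1|\le\epsilon$ and
\[
\mathbb P\{|\rho_\tau^2(\A)-1|\le\epsilon\}
\ge1-\exp\Big(-\frac{m\epsilon\min\{\epsilon,10L^2\}}{200L^4}\Big).
\]
For $\epsilon\le10L^2$, both bounds hold with $\Delta_\tau$ in place of
$|\rho_\tau^2(\A)-1|$.
\end{thm}

\begin{IEEEproof}
\emph{Sampling.} Fix $\A$, and fix $X\in\mathcal H_\tau$ with singular value
decomposition $\sum_i\sigma_i\bs u_i\bs v_i^T$. Let $(\bs u,\bs v)$ equal
$(\bs u_i,\bs v_i)$ with probability $\sigma_i/\sqrt\tau$, and $(0,0)$ with the
remaining probability. Given $(\bs u,\bs v)$, draw $(\bs a,\bs b)$ uniformly from
\begin{equation}\label{balls}
(\bs u+B^{n_1})\times(\bs v+B^{n_2}).
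\end{equation}
Write $\E_X$ for expectation over this sampling. Given $(\bs u,\bs v)$, the
vectors $\bs a,\bs b$ are independent, have means $\bs u,\bs v$, and have mean
square norms at most $2$. So $\E_X\bs a\bs b^T=X/\sqrt\tau$ and
$\E_X\|\bs a\bs b^T\|_\F^2\le4$. With $k=\lceil\tau\rceil$, take $2k$
independent copies of $(\bs a,\bs b)$ and set
\begin{equation}\label{YZ}
Y=\frac{\sqrt\tau}{k}\sum_{j=1}^{k}\bs a_j\bs b_j^T,\qquad
Z=\frac{\sqrt\tau}{k}\sum_{j=k+1}^{2k}\bs a_j\bs b_j^T.
\end{equation}
Then $Y$ and $Z$ are independent with mean $X$. As variances add,
$\E_X\|Y\|_\F^2=\E_X\|Z\|_\F^2\le1+4\tau/k\le5$. Bilinearity and the
Cauchy--Schwarz inequality give
\begin{equation}\label{sample}
|D(X,X)|=|\E_XD(Y,Z)|\le5\big(\E_X\,d(Y,Z)^2\big)^{1/2}.
\end{equation}

\emph{Removing the dependence on $X$.} The set \eqref{balls} lies in
$2B^{n_1}\times2B^{n_2}$ and fills a fraction $2^{-(n_1+n_2)}$ of its volume.
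Let $\E_0$ denote expectation when the $2k$ pairs in \eqref{YZ} are instead
independent and uniform on this larger set. Then $\E_Xf\le2^N\E_0f$ for every
function $f\ge0$ of the pairs, where $N=2k(n_1+n_2)$. The function
$x\mapsto\cosh\sqrt x=\sum_px^p/(2p)!$ is increasing and convex on $[0,\infty)$,
so \eqref{sample} and Jensen's inequality give, for $t\ge0$,
\begin{equation}\label{key}
\cosh\big(tD(X,X)/5\big)\le\E_X\cosh\big(t\,d(Y,Z)\big)
\le2^N\,\E_0\cosh\big(t\,d(Y,Z)\big).
\end{equation}
The right side does not involve $X$, so it bounds $\cosh(t\Delta_\tau/5)$.

\emph{Averaging over $\A$.} Take $t=\lambda m$ with $0\le\lambda\le L^{-2}$. By
$e^x\le2\cosh x$, Fubini's theorem, and Lemma \ref{lm:scalar},
\begin{equation}\label{mgf}
\E\exp(\lambda m\Delta_\tau/5)\le2^{N+1}\exp(m\lambda^2L^4)
\le\exp(7\tau n_2+m\lambda^2L^4),
\end{equation}
where we used $N+1\le9\tau n_2$ and $2^9<e^7$. If $\epsilon\le10L^2$, choose
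$\lambda=\epsilon/(10L^4)$ and put $q=m\epsilon^2/(200L^4)$. Condition \eqref{m}
says that $7\tau n_2\le q$, so \eqref{mgf} yields
\[
\E\exp(4q\Delta_\tau/\epsilon)\le e^{3q}.
\]
Jensen's inequality gives $\E\Delta_\tau\le3\epsilon/4$, and Markov's inequality
gives $\mathbb P\{\Delta_\tau>\epsilon\}\le e^{-q}$.

The case $\epsilon>10L^2$ needs no uniformity. For any fixed
$X\in\mathcal H_\tau$ we have $0\le\rho_\tau^2(\A)\le1+d(X,X)$. Hence
$\E|\rho_\tau^2(\A)-1|\le2<\epsilon$, and Lemma \ref{lm:scalar} with
$\lambda=L^{-2}$ bounds the failure probability by
$\mathbb P\{d(X,X)>\epsilon\}\le e^{m-m\epsilon/L^2}\le e^{-m\epsilon/(20L^2)}$.
\end{IEEEproof}

\begin{remark}\label{rem:large}
In \cite{TN} the failure probability is stated as $\exp(-c_2\epsilon^2m)$ for
all $\epsilon>0$. Theorem \ref{thm:main} gives this for $\epsilon\le10L^2$,
which includes the whole range $\epsilon<1$ in which it bounds $\rho_\tau$ from
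below. It cannot hold for arbitrarily large $\epsilon$. Indeed, if
$n_1=n_2=m=\tau=1$ and $A^1=g$ is standard Gaussian, then $\rho_\tau^2=g^2$, and
$\mathbb P\{g^2>1+\epsilon\}=e^{-(1/2+o(1))\epsilon}$ as $\epsilon\to\infty$.
\end{remark}

Every matrix of rank at most $r$ and unit Frobenius norm lies in $\mathcal H_r$.
The restricted isometry constant of order $r$ is therefore at most $\Delta_r$,
and Theorem \ref{thm:main} recovers the bound of \cite{CP} for these operators.
Combining Theorem \ref{thm:error} with the case $\epsilon=1/2$ gives stable
recovery.

\begin{cor}
Let $\sqrt m\A$ be isotropic and subgaussian with constant $L$, and let
$m\ge22400L^4rn_2$. With probability at least $1-e^{-m/(800L^4)}$, for all $X$
of rank $r$ and all $\bs w$ satisfying the noise assumptions, the mBP has error
at most $2\sqrt2\,\eta$ and the mDS has error at most $8\sqrt r\,\mu$. If
$m\ge22400L^4rn_2/(1-\kappa)^2$, the same holds for the mLASSO with error at
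most $4\sqrt r\,\mu$.
\end{cor}

\subsection{Correlated subgaussian operators}
Let $\Sigma_1\in\R^{n_1\times n_1}$ and $\Sigma_2\in\R^{n_2\times n_2}$ be
positive semidefinite, and put
\[
\mathcal T(X)=\Sigma_1^{1/2}X\Sigma_2^{1/2},\qquad
\A_{\Sigma_1,\Sigma_2}=\A\circ\mathcal T,\qquad
\bar\rho=\min_{X\in\mathcal H_\tau}\|\mathcal T(X)\|_\F.
\]
Thus $\bar\rho$ is the $\ell_*$-CMSV of $\Sigma_2^{1/2}\otimes\Sigma_1^{1/2}$.
For Gaussian $\A$, the operator $\A_{\Sigma_1,\Sigma_2}$ is analyzed in
\cite{TN} by the comparison theorems of Gordon and Slepian, Gaussian
concentration, and peeling. The argument above replaces all four, as we show in
Appendix \ref{app:corr}.

\begin{thm}\label{thm:corr}
Let $\sqrt m\A$ be isotropic and subgaussian with constant $L$, and suppose that
$\bar\rho>0$ and $0<\epsilon\le1$. If
\[
m\ge1000L^4\,\frac{\Gamma}{\epsilon^2},\qquad\text{where}\quad
\Gamma=\frac{\|\Sigma_2\|\tr(\Sigma_1)+\|\Sigma_1\|\tr(\Sigma_2)}{\bar\rho^2}\,\tau,
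\]
then $|\rho_\tau^2(\A_{\Sigma_1,\Sigma_2})-\bar\rho^2|\le\epsilon\bar\rho^2$
with probability at least $1-\exp(-m\epsilon^2/(200L^4))$.
\end{thm}

\begin{remark}
When $\|\Sigma_1\|,\|\Sigma_2\|\le1$, the Gaussian case with $\epsilon=1/2$
implies \cite[Theorem 4]{TN}, whose condition on $m$ has numerator
$\tr(\Sigma_1)+\tr(\Sigma_2)$. That statement needs such a normalization. For
$\Sigma_1=\Sigma_2=tI_n$ its condition reads $m\ge2cn\tau/t$, which allows any
$m<n$ when $t$ is large. But for $m<n$ the operator annihilates a non-zero
matrix supported on the first row, so its $\ell_*$-CMSV is zero.
\end{remark}

\section{Conclusions}\label{sec:concl}
A matrix of $\ell_*$-rank at most $\tau$ is the mean of a random matrix built
from $\lceil\tau\rceil$ perturbed pairs of singular vectors, and the laws of
these pairs are all dominated by one measure. This observation reduces the
concentration of the $\ell_*$-CMSV to a scalar estimate, for isotropic and for
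correlated operators. Together with one dual certificate, it proves the
stability theorem of \cite{TN}. The fixed point characterization in \cite{TN}
concerns the separate problem of computing $\rho_\tau$ and is not treated here.

\appendices
\section{Proof of Proposition \ref{pro:char}}\label{app:char}
Choose orthonormal bases in which $X$ is diagonal with its $r$ positive singular
values first. Take $W$ with $\|W\|\le1$ and $\langle W,H\rangle=\|H\|_*$, and
write
\[
W=\begin{pmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{pmatrix},\qquad
W'=\begin{pmatrix}I_r&0\\0&W_{22}\end{pmatrix}.
\]
The rows and columns of $W$ have norm at most one, so
\[
\|W-W'\|_\F^2\le2r+\big(\|W_{11}\|_\F^2+\|W_{12}\|_\F^2\big)
+\big(\|W_{11}\|_\F^2+\|W_{21}\|_\F^2\big)\le4r.
\]
Since $\|W'\|\le1$ and $\langle W',X\rangle=\|X\|_*$, it follows that
\begin{equation}\label{cert}
\|\hat X\|_*-\|X\|_*\ge\langle W',H\rangle\ge\|H\|_*-2\sqrt r\,\|H\|_\F.
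\end{equation}
For the mBP and the mDS, $X$ is feasible, so the left side is at most zero. This
proves \eqref{cone}.

For the mLASSO, compare the objective at $\hat X$ with its value at
$(1-t)\hat X+tX$, use the convexity of the norm, divide by $t$, and let
$t\downarrow0$. As $\bs y-\A(\hat X)=\bs w-\A(H)$, we obtain
\[
\mu\big(\|\hat X\|_*-\|X\|_*\big)\le\langle\bs w-\A(H),\A(H)\rangle
\le\kappa\mu\|H\|_*-\|\A(H)\|_2^2.
\]
Together with \eqref{cert}, this proves \eqref{conelasso}.\hfill$\square$

\section{Proof of Theorem \ref{thm:error}}\label{app:error}
Assume $H\ne0$, and let $\rho$ be the $\ell_*$-CMSV in the relevant bound. By
Proposition \ref{pro:char}, $\rho\|H\|_\F\le\|\A(H)\|_2$. Write
$\A(H)=\bs w-(\bs y-\A(\hat X))$. For the mBP this gives $\|\A(H)\|_2\le2\eta$.
For the mDS it gives $\|\A^*(\A(H))\|\le2\mu$, whence
$\|\A(H)\|_2^2\le2\mu\|H\|_*\le4\sqrt r\,\mu\|H\|_\F$. For the mLASSO,
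\eqref{conelasso} gives $\|\A(H)\|_2^2\le2\sqrt r\,\mu\|H\|_\F$. The three bounds
follow.\hfill$\square$

\section{Proof of Theorem \ref{thm:corr}}\label{app:corr}
Let $\Delta$ be the maximum of $|D(\mathcal T(X),\mathcal T(X))|$ over all $X$
with $\tau(X)\le\tau$ and $\|\mathcal T(X)\|_\F=1$. By homogeneity, the
conclusion holds whenever $\Delta\le\epsilon$. Put
\[
s=\frac{\sqrt\tau}{\bar\rho},\qquad
\theta=s^2\|\Sigma_1\|\|\Sigma_2\|,\qquad
k=\lceil\theta\rceil,\qquad
\beta_i=\frac{\tr(\Sigma_i)}{\|\Sigma_i\|}\ge1.
\]
Since $\bar\rho^2\le\|\Sigma_1\|\|\Sigma_2\|$, we have $\theta\ge1$. Hence
$k\le2\theta$ and $\Gamma=\theta(\beta_1+\beta_2)\ge2$.

Each $X$ under consideration has $\|X\|_*\le s$. Sample $(\bs u,\bs v)$ as in
the proof of Theorem \ref{thm:main}, now with probabilities $\sigma_i/s$. Given
$(\bs u,\bs v)$, draw $\bs a\sim\mathcal N(\bs u,I_{n_1}/\beta_1)$ and
$\bs b\sim\mathcal N(\bs v,I_{n_2}/\beta_2)$ independently. The conditional mean
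square norms of $\Sigma_1^{1/2}\bs a$ and $\Sigma_2^{1/2}\bs b$ are at most
$2\|\Sigma_1\|$ and $2\|\Sigma_2\|$. From $2k$ independent pairs, form
\[
Y=\frac sk\sum_{j=1}^k\mathcal T(\bs a_j\bs b_j^T),\qquad
Z=\frac sk\sum_{j=k+1}^{2k}\mathcal T(\bs a_j\bs b_j^T).
\]
These matrices have mean $\mathcal T(X)$ and mean square norm at most
$1+4\theta/k\le5$. So \eqref{sample} and the first inequality in \eqref{key}
hold with $D(\mathcal T(X),\mathcal T(X))$ in place of $D(X,X)$.

Let $\E_0$ now refer to $2k$ independent pairs with law
$\mathcal N(0,I_{n_1}/\beta_1)\times\mathcal N(0,I_{n_2}/\beta_2)$. The density
of $\mathcal N(\bs u,I/\beta)$ relative to $\mathcal N(0,I/\beta)$ is
$\exp(\beta\langle\bs u,\cdot\rangle-\beta\|\bs u\|_2^2/2)$, and its second
moment under the latter law is $\exp(\beta\|\bs u\|_2^2)$. The density $\phi$ of
the $2k$ sampled pairs is a mixture of products of such densities, so by
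convexity $\E_0\phi^2\le e^{2k(\beta_1+\beta_2)}\le e^{4\Gamma}$. By the
Cauchy--Schwarz inequality, $(\E_Xf)^2\le e^{4\Gamma}\E_0f^2$ for all $f\ge0$.
Taking $t=\lambda m/2$ with $0\le\lambda\le L^{-2}$ and maximizing over $X$, we
get
\[
\tfrac14e^{\lambda m\Delta/5}\le\cosh^2(\lambda m\Delta/10)
\le e^{4\Gamma}\,\E_0\cosh^2\big(\lambda m\,d(Y,Z)/2\big)
\le e^{4\Gamma}\,\E_0\cosh\big(\lambda m\,d(Y,Z)\big).
\]
Since $4\le e^\Gamma$, Fubini's theorem and Lemma \ref{lm:scalar} give
\[
\E\exp(\lambda m\Delta/5)\le\exp(5\Gamma+m\lambda^2L^4).
\]
Choose $\lambda=\epsilon/(10L^4)$ and $q=m\epsilon^2/(200L^4)$. The hypothesis
says that $5\Gamma\le q$, so $\E\exp(4q\Delta/\epsilon)\le e^{3q}$, and Markov's
inequality gives $\mathbb P\{\Delta>\epsilon\}\le e^{-q}$.\hfill$\square$

\end{document}
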